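\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\setenumerate[1]{label=\textbf{\itshape\roman*)}}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\pff}{\noindent{\sc Proof.}\ }
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\begin{center}
{\LARGE\bf Uncommon Suffix Tries\\[4pt] through Longest Runs}

\vskip 20pt
{\it Claude. Autonomous unpublished manuscript}
\end{center}

\vskip 20pt
{\small
\noindent{\bf Abstract}

\medskip

C\'enac, Chauvin, Paccaut and Pouyanne found two sources whose suffix tries do not
grow logarithmically: the logarithmic comb gives a polynomially large height, and the
factorial comb a saturation level that is $o(\log n)$. We prove both facts in a few
lines, by comparing the two parameters with a maximum of independent run lengths. No
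generating function, return time or mixing estimate is used. The height bound becomes
almost sure for every exponent below $1/4$. We also locate the saturation level of the
factorial comb up to an additive constant, which corrects the range of an exponent in
the original statement.

\vskip 10pt
\noindent{\it MSC 2020}: 60J05, 60F15, 68P05.

\vskip 5pt
\noindent{\it Keywords}: suffix trie, variable length Markov chain, longest run,
height, saturation level
}

\section{Introduction}

A \emph{trie} stores a family of words in a tree, each word following the branch
spelled by its letters until it is separated from all the others. When the family
consists of the first $n$ suffixes of one infinite word, the tree is a \emph{suffix
trie}. Its \emph{height} $H_n$ is the length of the longest repeated pattern, and its
\emph{saturation level} $\ell_n$ is the length up to which every pattern is repeated.
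Definitions are recalled in Section~\ref{ssec:tries}.

For classical random sources, both parameters have order $\log n$. This was shown by
Pittel \cite{Pittel} for tries of independent words and by Szpankowski \cite{Szpan} for
suffix tries, under uniform mixing and exponential bounds on the probabilities of words.
Some hypothesis is needed, since Shields \cite{Shields} constructed ergodic processes
with much longer repetitions.

C\'enac, Chauvin, Paccaut and Pouyanne \cite{UST} gave two explicit non-logarithmic
examples among the Variable Length Markov Chains (VLMC) called infinite combs. Their
Theorem~8 states that, for the \emph{logarithmic comb}, $H_n/n^{1/4-\delta}\to+\infty$
in probability for every $\delta>0$. Their Theorem~9 states that, for the
\emph{factorial comb}, almost surely
\begin{equation}\label{printed}
\ell_n=o\left(\frac{\log n}{(\log\log n)^\delta}\right).
\end{equation}
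The proofs, which are the only ones we know of, pass by duality to the time of the
second occurrence of $10^k$. The generating function of this time is computed from
formulas of \cite{VLMC} and from a mixing coefficient. It is then expanded to the second
order for the height, and evaluated near $1$ for the saturation level.

One point in Theorem~9 needs correction.\footnote{Statements and numbering refer to the
arXiv text of \cite{UST} dated December 14th, 2011. We have not compared it with the
journal version.} It asserts (\ref{printed}) for $\delta>1$, and this is false. The
argument given there leads to $\varlimsup \ell_n\log\log n/\log n\leqslant 1$, hence to
(\ref{printed}) for $\delta<1$, which is presumably what was meant. We prove this
$\varlimsup$ bound, and we show that (\ref{printed}) fails for every
$\delta\geqslant1$.

Our proof of both results rests on the longest run of zeros. \emph{A long run is a
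repetition by itself}, since $0^{k+1}$ contains $0^k$ twice, so it makes the trie high.
\emph{A missing run is a missing node}, so it stops the saturation. There is thus no
need to study second occurrences. As the runs of a comb are independent, what remains
is to estimate a maximum of i.i.d.\ variables. Besides the Markov property, we use only
the strong law of large numbers and the Borel--Cantelli lemma.

The ingredients are classical. The renewal structure of combs appears in
\cite{VLMC,UST,CCHV}. Treating a longest run as a maximum of independent run lengths is
standard for coin tossing, see Gordon, Schilling and Waterman \cite{GSW}. Polynomially
long runs were obtained for intermittent maps by Cui, Fang and Zhang \cite{CFZ}, by means
of correlation estimates. From \cite{UST} we keep, for the saturation level, the test
word $10^k$ and the use of factorial values of $n$. The mixing rates of the two combs,
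also computed in \cite{UST}, are neither used nor reproved here.

\medskip

Section~\ref{sec:source} describes the sources, and Section~\ref{sec:runs} cuts their
output into independent blocks. In Section~\ref{sec:tries}, we compare the trie with the
longest run, then state and prove the two theorems.

\section{Infinite combs as sources}
\label{sec:source}

An \emph{infinite comb} is given by probability measures $q_{0^k1}$, $k\geqslant0$, and
$q_{0^\infty}$ on $\{0,1\}$. The associated VLMC is the Markov chain
$(V_n)_{n\geqslant0}$ on left-infinite binary words defined by $V_{n+1}=V_nU_{n+1}$.
Given $V_n$, the new letter $U_{n+1}$ has law $q_{0^k1}$ if $V_n$ ends with $10^k$, and
law $q_{0^\infty}$ if $V_n$ contains no $1$. The source emits the word
$W=U_1U_2U_3\ldots$ Set
\[
c_0=1,\qquad c_k=\prod_{j=0}^{k-1}q_{0^j1}(0),\qquad S=\sum_{k\geqslant0}c_k .
\]
As in \cite{UST}, we assume $q_{0^\infty}(0)\neq1$. The law of $V_0$ is arbitrary, so
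the stationary source considered in \cite{UST} is a particular case.

\subsubsection*{Example 1: the logarithmic comb}

Here $q_1(0)=\frac1{24}$ and $q_{0^k1}(0)=\frac{k}{k+4}$ for $k\geqslant1$, which gives
\[
c_k=\frac1{k(k+1)(k+2)(k+3)}\quad(k\geqslant1),\qquad S=\frac{19}{18}.
\]

\subsubsection*{Example 2: the factorial comb}

Here $q_{0^k1}(0)=\frac1{k+2}$ for $k\geqslant0$, which gives
\[
c_k=\frac1{(k+1)!},\qquad S=e-1 .
\]

\medskip

In both examples, all the $c_k$ are positive and $S<2$. These two properties are assumed
from now on.

\section{Runs of infinite combs}
\label{sec:runs}

Cut $W$ just before each letter $1$:
\[
W=0^{Z_0}\;10^{Z_1}\;10^{Z_2}\;10^{Z_3}\cdots
\]
For $i\geqslant1$, we call $10^{Z_i}$ the $i$-th \emph{block}.

\begin{Lem}\label{blocks}
\begin{enumerate}
\item All the $Z_i$ are almost surely finite, and $Z_1,Z_2,\ldots$ are independent with
$\PP(Z_i\geqslant k)=c_k$.
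\item Almost surely, for all large $m$, the first $m$ blocks lie within the first $2m$
letters of $W$.
\end{enumerate}
\end{Lem}

\pff
The probability of emitting $k$ zeros in a row is $c_{j+k}/c_j$ from a state ending with
$10^j$, and $q_{0^\infty}(0)^k$ from the state without $1$. Both tend to $0$ as
$k\to\infty$, so every run is finite. The case $j=0$ and the strong Markov property at
the $i$-th letter $1$ give $\PP(Z_i\geqslant k\mid Z_0,\ldots,Z_{i-1})=c_k$. This proves
\textbf{\itshape i)}.

The $m$-th block ends at position $Z_0+\sum_{i=1}^m(1+Z_i)$, and
$\mathbb E(1+Z_1)=S<2$. Hence \textbf{\itshape ii)} follows from the strong law of large
numbers.
\QED

Let $M_m=\max(Z_1,\ldots,Z_m)$ be the longest run of zeros in the first $m$ blocks. By
independence and by the union bound respectively,
\begin{equation}\label{max}
\PP(M_m<k)=(1-c_k)^m\leqslant e^{-mc_k}
\qquad\mbox{and}\qquad
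\PP(M_m\geqslant k)\leqslant mc_k .
\end{equation}

\section{Height and saturation level of suffix tries}
\label{sec:tries}

\subsection{Suffix tries}
\label{ssec:tries}

The $Z_i$ are almost surely unbounded, so $W$ is not eventually periodic and its
suffixes are distinct. For $n\geqslant2$, let $\T_n$ be the trie of the suffixes
$U_iU_{i+1}\ldots$, $1\leqslant i\leqslant n$. Its \emph{internal nodes} are the finite
words that are prefixes of at least two of these suffixes, that is, the words having two
occurrences in $W$ that start at positions at most $n$. The two occurrences may overlap.

The height $H_n$ is the greatest length of an internal node. The saturation level
$\ell_n$ is the greatest $j$ such that all $2^j$ words of length $j$ are internal nodes;
it is nondecreasing in $n$. Since prefixes of internal nodes are internal, every word of
length at most $\ell_n$ is an internal node.

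\subsection{Comparison with the longest run}

\begin{Prop}\label{compare}
Almost surely, for all large $n$,
\[
H_n\geqslant M_{\lfloor n/2\rfloor}-1
\qquad\mbox{and}\qquad
\ell_n\leqslant M_n+1 .
\]
\end{Prop}

\pff
Let $M=M_{\lfloor n/2\rfloor}$, which we may suppose positive. By Lemma~\ref{blocks},
for large $n$, the first $n$ letters of $W$ contain $0^M$. They therefore contain
$0^{M-1}$ at two consecutive positions, and $0^{M-1}$ is an internal node.

A letter $1$ at a position at most $n$ opens one of the first $n$ blocks, so it is
followed by at most $M_n$ consecutive zeros. Thus the word $10^{M_n+1}$, of length
$M_n+2$, is not an internal node.
\QED

\subsection{Logarithmic comb and factorial comb}

\begin{Th}[Height for the logarithmic comb]\label{height}
For the logarithmic comb, almost surely, for all large $n$,
\[
H_n\geqslant\frac12\left(\frac n{\log n}\right)^{1/4}.
\]
In particular, for every $\delta>0$, $H_n/n^{1/4-\delta}$ tends to $+\infty$ almost
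surely, and hence in probability.
\end{Th}

This contains Theorem~8 of \cite{UST}, where almost sure convergence is obtained only
for $\delta>\frac1{36}$.

\medskip

For $n\geqslant2$, let $\kappa_n$ be the integer such that
$(\kappa_n-1)!<n\leqslant\kappa_n!$. Taking logarithms gives
$\log n\sim\kappa_n\log\kappa_n$, then $\log\log n\sim\log\kappa_n$, so that
\begin{equation}\label{kappa}
\kappa_n\sim\frac{\log n}{\log\log n}.
\end{equation}

\begin{Th}[Saturation level for the factorial comb]\label{saturation}
For the factorial comb, almost surely, for all large $n$,
\begin{enumerate}
\item $\ell_n\leqslant\kappa_n+1$;
\item $\ell_n\geqslant\kappa_n-6$.
\end{enumerate}
Consequently $\ell_n\sim\log n/\log\log n$ almost surely, and {\rm(\ref{printed})} holds
if and only if $\delta<1$.
\end{Th}

The last sentence follows from the two bounds and (\ref{kappa}). Part
\textbf{\itshape i)} alone gives all that the proof of Theorem~9 in \cite{UST}
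establishes. Part \textbf{\itshape ii)} is an addition, needed only to see that the
range $\delta<1$ cannot be enlarged.

\subsection{Height for the logarithmic comb}

We prove Theorem~\ref{height}. For large $m$, set
\[
k_m=\left\lfloor\left(\frac m{2\log m}\right)^{1/4}\right\rfloor-3,
\qquad\mbox{so that}\qquad
c_{k_m}\geqslant\frac1{(k_m+3)^4}\geqslant\frac{2\log m}m .
\]
By (\ref{max}), $\PP(M_m<k_m)\leqslant m^{-2}$. The Borel--Cantelli lemma and
Proposition~\ref{compare} show that almost surely, for all large $n$,
\[
H_n\geqslant k_{\lfloor n/2\rfloor}-1\sim\frac1{\sqrt2}\left(\frac n{\log n}\right)^{1/4}.
\]
Since $1/\sqrt2>1/2$, the theorem follows.
\QED

\subsection{Saturation level for the factorial comb}

\noindent{\sc Proof of Theorem~\ref{saturation}} \textbf{\itshape i)}.
By (\ref{max}),
\[
\PP(M_{k!}\geqslant k+1)\leqslant k!\,c_{k+1}=\frac1{(k+1)(k+2)} .
\]
By the Borel--Cantelli lemma, almost surely $M_{k!}\leqslant k$ for all large $k$.
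Proposition~\ref{compare} then gives, for all large $n$,
\[
\ell_n\leqslant M_n+1\leqslant M_{\kappa_n!}+1\leqslant\kappa_n+1 .
\]
\QED

\noindent{\sc Proof of Theorem~\ref{saturation}} \textbf{\itshape ii)}.
Let $w$ be a word of length $k\geqslant1$. The $i$-th letter after a given $1$ is drawn
from some $q_{0^j1}$ with $j\leqslant i-1$, and this law gives each letter a probability
at least $\frac1{j+2}\geqslant\frac1{i+1}$. Hence a letter $1$ is followed by $w$ with
probability at least $1/(k+1)!$, whatever precedes it.

Split the first $(k+3)!$ blocks into $N=(k+3)!/(k+1)$ groups of $k+1$ consecutive
blocks. The groups are independent words, and each begins with $1$ and has at least
$k+1$ letters. The probability that none of them begins with $1w$ is therefore at most
\[
\exp\left(-\frac N{(k+1)!}\right)=\exp\left(-\frac{(k+2)(k+3)}{k+1}\right)\leqslant e^{-k}.
\]
There are $2^k$ words $w$, and $\sum_k2^ke^{-k}<\infty$. By the Borel--Cantelli lemma
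and Lemma~\ref{blocks}, almost surely, for all large $k$, every word of length $k$ occurs
within the first $2\,(k+3)!\leqslant(k+4)!$ letters of $W$. Every word $v$ of length
$k-1$ then occurs twice there, as a prefix of $v0$ and of $v1$. Thus
$\ell_{(k+4)!}\geqslant k-1$. Taking $k=\kappa_n-5$ yields, for all large $n$,
\[
\ell_n\geqslant\ell_{(\kappa_n-1)!}\geqslant\kappa_n-6 .
\]
\QED

\end{document}
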